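\documentclass[12pt,journal,onecolumn]{IEEEtran}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{fact}{Fact}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\slope}{\operatorname{sl}}

\begin{document}

\title{Extremality for Gallager's Function $E_0$:\\ All Orders and All Input Alphabets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every input alphabet size $q$ and all $\rho_1,\rho_2>-1$, we determine the exact range of Gallager's function $E_0(\rho_2)$, under the uniform input distribution, over the discrete memoryless channels with a given $E_0(\rho_1)$. One extreme is attained by a $q$-ary symmetric channel with erasures, and the other by a mixture of at most two additive channels. For binary inputs and $\rho_1<\rho_2$, the binary symmetric channel is extremal if and only if $(\rho_1-1)(\rho_2-1)\le 4$. The binary erasure channel is extremal if and only if $(1+\rho)(1-2^{-\rho})/\rho$ is no larger at $\rho_1$ than at $\rho_2$. For binary inputs we also find the channels with extremal slope $E_0'(\rho_2)$, for every $\rho_2\le3$ and every $\rho_1$, and extremal channels when two values of $E_0$ are prescribed.
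\end{abstract}

\section{Introduction}
Many classical estimates of the error probability of codes over a discrete memoryless channel (DMC) $W$ are read off a single curve, Gallager's function $\rho\mapsto E_0(\rho,W)$. The interval $[0,1]$ governs the random coding exponent, and larger values of $\rho$ govern list decoding and the sphere packing bound \cite{Gallager}. The interval $(-1,0)$ governs Arimoto's strong converse \cite{Arimoto73}. It is therefore natural to ask how much one point of this curve reveals about the others.

For binary inputs with the uniform distribution, the known answers involve the binary erasure channel (BEC) and the binary symmetric channel (BSC). Guill\'en i F\`abregas, Land and Martinez \cite{GLM} showed that these two are extremal at every $\rho$ among the symmetric channels of a given capacity. Alsan \cite{Alsan}, using a representation of $E_0$ due to Ar\i kan and Telatar, replaced the capacity by a value $E_0(\rho_1)$. Her main theorem bounds $E_0(\rho_2)$ by its values for the BEC and the BSC in several regions, in each of which $\min\{\rho_1,\rho_2\}\le1$ or $\max\{\rho_1,\rho_2\}\le3$. It also bounds $E_0'(\rho_2)$ when $0\le\rho_1\le\rho_2\le3$ or $\rho_2\le\rho_1\le0$. She observed that some restriction is needed, because the curves of a BEC and a BSC can cross twice beyond $\rho=1$. The exact limits of extremality, and the extremal channels beyond them, were not identified.

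Sakai and Iwata studied alphabets of size $q\ge3$. They treated $q=3$, $\rho_1=0$ in \cite{SIternary}, and general pairs, in the language of conditional R\'enyi entropies, in \cite{SI}. There the bound attained by $q$-ary symmetric channels with erasures is proved for R\'enyi orders at least $1/2$, that is, for $\rho_1,\rho_2\le1$. The opposite bound, attained by mixtures of uniform posteriors, is stated for all positive orders, but it does not hold in that generality (Remark~\ref{rem:SI}).

In this paper we determine the joint range of $E_0(\rho_1)$ and $E_0(\rho_2)$ with no restriction on $q$, $\rho_1$ or $\rho_2$. We give necessary and sufficient conditions for the BSC, the BEC and their $q$-ary analogues to be extremal. The two binary channels turn out to have different thresholds. For the slope at $\rho_1=\rho_2$, the threshold is exactly $3$ for the BSC and $3.718\ldots$ for the BEC. A second theorem, for binary inputs, prescribes two values of $E_0$. It also finds the extremal channels for the slope at any $\rho_2\le3$, wherever $\rho_1$ lies.

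As in \cite{GLM,Alsan,SI}, we reduce the problem to the curvature of certain plane curves. The new step is a complete description of their inflection points, obtained by counting zeros of exponential polynomials. Section~\ref{sec:pre} introduces the notation and the curves. Section~\ref{sec:ER} states the theorems, then the convexity lemmas, and then gives the proofs and an interpretation. Section~\ref{sec:con} concludes. The lemmas of Section~\ref{sec:ER} are proved in the Appendices.

\section{Preliminaries}\label{sec:pre}
\subsection{Definition of $E_0$ and the Error Exponents}
All channels have input alphabet $\mathbb Z_q$, $q\ge2$, and a finite output alphabet. Logarithms are natural. To each $\rho>-1$ we attach $\alpha=1/(1+\rho)$ and $\beta=1-\alpha$, and $\alpha_i,\beta_i$ correspond to $\rho_i$.

\begin{definition}
Under the uniform input distribution,
\[
E_0(\rho,W)=-\log\sum_y\Big[\frac1q\sum_xW(y|x)^{\alpha}\Big]^{1+\rho}.
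\]
We put $R(\rho,W)=\partial_\rho E_0(\rho,W)$ and $I(\rho,W)=E_0(\rho,W)/\rho$, with $I(0,W)=R(0,W)$ the symmetric capacity. We write $I'=\partial_\rho I$.
\end{definition}

Working with $I$ includes the capacity constraint and avoids sign reversals at $\rho=0$. Note that $R=I+\rho I'$, and that $-2I'(0,W)$ is the variance of the information density, which is the dispersion if $W$ is symmetric. Two channels \emph{match at $\rho$} if they have the same $I(\rho,\cdot)$. For a compact interval $J\subset(-1,\infty)$ and a rate $r$, let
\[
E_J(r,W)=\max_{\rho\in J}\{E_0(\rho,W)-\rho r\}.
\]
The choice $J=[0,L]$ gives the random coding exponent for lists of size $L$.

\subsection{Description of $E_0$ by R\'enyi Entropies}
For a probability vector $P$, let $H_\alpha(P)=\frac1{1-\alpha}\log\sum_xP(x)^\alpha$, with $H_1$ the Shannon entropy. Define
\[
\Lambda_\rho(h)=\int_0^he^{\rho s}\,ds,\qquad
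\phi_\rho(P)=\Lambda_\rho(H_\alpha(P))=\frac{\|P\|_\alpha-1}{\rho}.
\]
Here and below, values at $\rho=0$ are limits. Let $P_y$ be the posterior distribution of the input given the output $y$. Bayes' rule gives $e^{-E_0(\rho,W)}=q^{-\rho}\,\E\|P_Y\|_\alpha$, and so
\begin{equation}\label{eq:Phi}
\Phi_\rho(W):=\E\,\phi_\rho(P_Y)=\Lambda_\rho\big(\log q-I(\rho,W)\big).
\end{equation}
A \emph{mixture} of channels selects one of them at random and tells the receiver which. The functional $\Phi_\rho$ is affine under mixing. The additive channel with noise distribution $P$ has $\Phi_\rho=\phi_\rho(P)$. Mixtures of additive channels are symmetric in Gallager's sense.

\subsection{Facts about Some Additive Channels}
For positive integers $m,k$ with $m+k\le q$ and $t\in[0,\infty]$, let $A^{m,k}_t$ be the additive channel whose noise distribution is proportional to $m$ entries $1$, followed by $k$ entries $e^{-t}$ and then zeros. Let $U_m$ be the additive channel with noise uniform on $m$ letters. Thus $A_\infty^{m,k}=U_m$ and $A_0^{m,k}=U_{m+k}$. The channel $U_1$ is noiseless, and mixing with $U_q$ amounts to adding erasures. We write
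\[
S_t=A_t^{1,q-1},\qquad T_{m,t}=A_t^{m,1}.
\]
The $S_t$ are the $q$-ary symmetric channels. A mixture of $U_m$ and $U_{m+1}$ is said to be of \emph{erasure type}. For $q=2$ these are the BSCs and the BECs. Differentiation gives the first fact.

\begin{fact}\label{fact:G}
For $0<t<\infty$,
\[
\frac{d}{dt}\Phi_\rho(A_t^{m,k})=-\frac{mke^{-t}}{(m+ke^{-t})^2}\,G_\rho(t),\qquad
G_\rho(t)=(m+ke^{-\alpha t})^\rho\,\frac{e^{\beta t}-1}{\rho}>0 .
\]
\end{fact}

Fix $-1<\rho_1\le\rho_2$ and represent $W$ by the point with coordinates
\[
\xi(W)=\Phi_{\rho_1}(W),\qquad
\eta(W)=\begin{cases}\Phi_{\rho_2}(W),&\rho_1<\rho_2,\\
\partial_\rho\Phi_\rho(W)|_{\rho=\rho_1},&\rho_1=\rho_2.\end{cases}
\]
By \eqref{eq:Phi}, fixing $\xi$ means fixing $I(\rho_1,W)$. Then $\eta$ is a strictly decreasing function of $I(\rho_2,W)$, or of $I'(\rho_1,W)$ if $\rho_1=\rho_2$. Let $\slope(W,W')$ be the slope of the line joining two such points, and let $\xi_m=\xi(U_m)$.

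By Fact~\ref{fact:G}, the channels $A^{m,k}_t$ trace the graph of a continuous function $f_{m,k}$ on $[\xi_m,\xi_{m+k}]$, from right to left as $t$ grows. The slope of this \emph{arc} is
\begin{equation}\label{eq:sigma}
\sigma_{m,k}(t)=\begin{cases}G_{\rho_2}(t)/G_{\rho_1}(t),&\rho_1<\rho_2,\\
\partial_\rho\log G_\rho(t)|_{\rho=\rho_1},&\rho_1=\rho_2.\end{cases}
\end{equation}

The next lemma is known \cite{Harremoes,SIuncond}. We include a short proof.

\begin{lemma}\label{lem:uncond}
The point $(\xi,\eta)$ of any additive channel satisfies $f_{m,1}(\xi)\le\eta\le f_{1,q-1}(\xi)$, where $m$ is such that $\xi\in[\xi_m,\xi_{m+1}]$.
\end{lemma}
\begin{IEEEproof}
Let $P$ be the noise distribution. Let $P^+$ and $P^-$ be those of the channels $S_t$ and $T_{m,t'}$ that match it at $\rho_1$. These do not depend on $\rho_2$, so the case $\rho_1=\rho_2$ follows from the case $\rho_1<\rho_2$ by taking a limit.

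Put $n_P(s)=\#\{x:P(x)>s\}$ and $\ell_\alpha(s)=(s^{\alpha-1}-1)/(1-\alpha)$. Then $\int_0^1n_P=1$, and $\int_0^1n_P\ell_\alpha$ is a strictly increasing function of $H_\alpha(P)$. Let $D$ be either $n_{P^+}-n_P$ or $n_P-n_{P^-}$. We know that $\int D=\int D\ell_{\alpha_1}=0$, and must show that $\int D\ell_{\alpha_2}\ge0$.

In both cases $D\le0$ on an interval $[s_1,s_2)$ and $D\ge0$ elsewhere. In the first case, $s_1=\min P^+$ and $s_2=\max P$. In the second, $s_1$ is the $(m+1)$-th largest entry of $P$ and $s_2=\max P^-$. If the interval is empty or $s_1=0$, the two vanishing integrals force $D=0$, since $\ell_{\alpha_1}$ is strictly decreasing. Otherwise, note that $\ell_{\alpha_2}$ is a convex function of $\ell_{\alpha_1}$. Subtract from it the affine function of $\ell_{\alpha_1}$ that agrees with it at $s_1$ and $s_2$. The difference has a nonnegative product with $D$, which proves the claim.
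\end{IEEEproof}

Our thresholds are expressed by the condition
\begin{equation}\label{eq:C}
(\rho_1-1)(\rho_2-1)\le4,\qquad\text{equivalently}\qquad\alpha_1+\alpha_2\ge\tfrac12,
\end{equation}
and by the function $\psi(\rho)=(1+\rho)(1-2^{-\rho})/\rho$.

\begin{fact}\label{fact:psi}
We have $\psi'>0$ on $(-1,\rho_*)$ and $\psi'<0$ on $(\rho_*,\infty)$, and $\psi(\rho)\to1$ as $\rho\to\infty$. Here $\rho_*\approx3.718$ is the positive root of $2^\rho=1+\rho(1+\rho)\log2$, and $3<\rho_*<4$.
\end{fact}

Indeed, $(\log\psi)'$ is $\rho(1+\rho)\log2-(2^\rho-1)$ divided by $\rho(1+\rho)(2^\rho-1)$. The numerator has at most three zeros, because its third derivative never vanishes. It has a double zero at $0$, is positive at $3$, and is negative at $4$.

\section{Extremality Results}\label{sec:ER}
We first describe the extremal channels for a given pair $\rho_1\le\rho_2$.

\begin{definition}\label{def:fam}
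Put $t_0=0$ if $q=2$ and \eqref{eq:C} holds. Otherwise let $t_0\in(0,\infty)$ be the solution of $\sigma_{1,q-1}(t)=\slope(S_t,U_q)$. The family $\mathcal S$ consists of the channels $S_t$ with $t\ge t_0$ and the mixtures of $S_{t_0}$ with $U_q$.

Call $m\in\{1,\dots,q-1\}$ \emph{flat} if the arc $f_{m,1}$ is nowhere below its chord. In that case $\mathcal B_m$ consists of the mixtures of $U_m$ and $U_{m+1}$. Otherwise, over $0<t<\infty$, let $t_m^+$ minimize $\slope(U_m,T_{m,t})$ and let $t_m^-$ maximize $\slope(T_{m,t},U_{m+1})$, except that $t_1^-=0$. Then $\mathcal B_m$ consists of the mixtures of $U_m$ with $T_{m,t_m^+}$, the channels $T_{m,t}$ with $t_m^-\le t\le t_m^+$, and the mixtures of $T_{m,t_m^-}$ with $U_{m+1}$. Finally, $\mathcal B=\bigcup_m\mathcal B_m$.
\end{definition}

We will prove that $t_0$ and $t_m^\pm$ exist and are unique, and that $t_m^-\le t_m^+$. By Fact~\ref{fact:G}, each of $\mathcal S$ and $\mathcal B$ is then a path from $U_1$ to $U_q$ along which every $I(\rho,\cdot)$ decreases strictly and continuously from $\log q$ to $0$. So any channel is matched at any given $\rho$ by exactly one point of each path.

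\begin{theorem}\label{thm:main}
Let $q\ge2$ and $-1<\rho_1\le\rho_2$. Let $W$ be any DMC with $q$ inputs, and let $S\in\mathcal S$ and $B\in\mathcal B$.

\emph{(Part 1)} Let $\rho_1<\rho_2$. If $S$ and $B$ match $W$ at $\rho_1$, then
\begin{equation}\label{eq:P1}
I(\rho_2,S)\le I(\rho_2,W)\le I(\rho_2,B).
\end{equation}
If they match $W$ at $\rho_2$, then
\begin{equation}\label{eq:P1r}
I(\rho_1,B)\le I(\rho_1,W)\le I(\rho_1,S).
\end{equation}

\emph{(Part 2)} Let $\rho_1=\rho_2=\rho$. If $S$ and $B$ match $W$ at $\rho$, then
\begin{equation}\label{eq:P2}
I'(\rho,S)\le I'(\rho,W)\le I'(\rho,B).
\end{equation}
In both parts, every value between the bounds is attained by a symmetric channel.

\emph{(Part 3)} The bounds hold for all $W$ with the channels $S_t$ in place of $\mathcal S$ if and only if $q=2$ and $(\rho_1-1)(\rho_2-1)\le4$. They hold for all $W$ with the erasure type channels in place of $\mathcal B$ if and only if
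\begin{equation}\label{eq:E}
\rho_1<\rho_2\ \text{ and }\ \psi(\rho_1)\le\psi(\rho_2),\qquad\text{or}\qquad\rho_1=\rho_2\le\rho_*.
\end{equation}
This last criterion does not depend on $q$.
\end{theorem}

\begin{remark}
Condition \eqref{eq:C} holds when $\rho_1\le1$ or $\rho_2\le3$, and it implies \eqref{eq:E} by Lemma~\ref{lem:shape} below. So Theorem~\ref{thm:main} contains the bounds on $E_0$ in \cite[Theorem 1]{Alsan}. Part~3 with $\rho_1=\rho_2$ shows that the constant $3$ in the slope bounds of \cite{Alsan} cannot be increased for the BSC.
\end{remark}

\begin{remark}\label{rem:SI}
The all-orders bound in the arXiv version of \cite{SI} rests on the first assertion of its Lemma~4, which makes every arc $f_{m,1}$ concave. By Lemma~\ref{lem:shape}, this fails for $m=1$ whenever \eqref{eq:C} fails. Condition \eqref{eq:E} is the exact range in which erasure type channels are extremal. For a direct check, let the capacity tend to zero. Then $E_0(5)/E_0(4)$ tends to $25/24$ for the BSC and to the smaller value $31/30$ for the BEC. So the BEC does not maximize $E_0(5)$ for given $E_0(4)$.
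\end{remark}

The first corollary extends the slope bounds of \cite{Alsan}. Here $\rho_1$ and $\rho_2$ may be in either order.

\begin{corollary}\label{cor:slope}
Let $q\ge2$, and let $B$ be the erasure type channel that matches $W$ at $\rho_1$. If $0\le\rho_2\le\rho_*$ and $\rho_1\le\rho_2$, then $R(\rho_2,W)\le R(\rho_2,B)$. If $\rho_2\le0$ and $\rho_1\ge\rho_2$, then $R(\rho_2,W)\ge R(\rho_2,B)$. For $q=2$ and $\rho_2\le3$, the matching BSC satisfies the opposite inequalities.
\end{corollary}
\begin{IEEEproof}
Let $B'$ be the erasure type channel that matches $W$ at $\rho_2$. For a mixture of $U_m$ and $U_{m+1}$, the slope $R$ is a weighted average of $\log\frac qm$ and $\log\frac q{m+1}$, and it decreases along the path. By Fact~\ref{fact:psi}, condition \eqref{eq:E} holds for the two points taken in increasing order, and also for $(\rho_2,\rho_2)$.

In the first case, \eqref{eq:P1} places $B$ no later than $B'$ on the path. Then \eqref{eq:P2} and $R=I+\rho I'$ give $R(\rho_2,W)\le R(\rho_2,B')\le R(\rho_2,B)$. In the second case, \eqref{eq:P1r} and $\rho_2\le0$ reverse both inequalities. The same argument applies to the BSC, since $R(\rho,S_t)$ increases with $t$.
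\end{IEEEproof}

\begin{corollary}\label{cor:exp}
Fix $q$ and a value of $I(\rho_1,W)$. Let $\underline E_0(\rho)$ and $\overline E_0(\rho)$ be the least and greatest values of $E_0(\rho,W)$ under this constraint, as given by Theorem~\ref{thm:main}. Then, for all $J$ and $r$,
\[
\inf_WE_J(r,W)=\sup_{\rho\in J}\{\underline E_0(\rho)-\rho r\},\qquad
\sup_WE_J(r,W)=\sup_{\rho\in J}\{\overline E_0(\rho)-\rho r\}.
\]
\end{corollary}
\begin{IEEEproof}
The second identity is an exchange of suprema. For the first, $e^{\rho r-E_0(\rho,W)}$ is affine under mixing, and it is continuous and convex in $\rho$ by H\"older's inequality. The constraint is preserved by mixing and $J$ is compact. Fan's minimax theorem \cite{Fan} therefore allows $\sup_W$ and $\min_\rho$ to be exchanged.
\end{IEEEproof}

For binary inputs we can prescribe two points of the curve. Let $\mathcal E$ be the family of mixtures of a BSC with $U_2$, that is, of BSCs with erasures. Let $\mathcal N$ be the family of mixtures of a BSC with the noiseless channel.

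\begin{theorem}\label{thm:two}
Let $q=2$ and let $\rho_1,\rho_2>-1$ be distinct, in either order. Consider the channels with prescribed feasible values of $I(\rho_1,W)$ and $I(\rho_2,W)$.

\emph{(Part 1)} Let $\rho_3$ be a third point, and suppose that every two of the three points satisfy \eqref{eq:C}. Then the least and greatest values of $I(\rho_3,W)$ are attained in $\mathcal E\cup\mathcal N$.

\emph{(Part 2)} Let $\rho_2\le3$, with $\rho_1$ arbitrary. Then the least and greatest values of $I'(\rho_2,W)$ are attained in $\mathcal E\cup\mathcal N$. Consequently, so are those of $R(\rho_2,W)$ when only $I(\rho_1,W)$ is prescribed.

\emph{(Part 3)} If $\rho_1,\rho_2$ violate \eqref{eq:C}, the conclusion of Part~1 fails for some prescribed values whenever $\rho_3$ is close enough to $-1$. If $\rho_2>3$, the first conclusion of Part~2 fails for some prescribed values whenever $\rho_1$ is close enough to $-1$.
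\end{theorem}

\begin{remark}
Suppose that $\rho_1,\rho_2$ satisfy \eqref{eq:C}. Then the BSC arc is strictly concave, and each of $\mathcal E$ and $\mathcal N$ fills the feasible region by chords through one endpoint. So each family contains exactly one channel with the prescribed values, up to equivalence. For example, the capacity and the cut-off rate $E_0(1,W)$ determine two channels. The whole $E_0$ curve of $W$ lies between their curves, and $I'(0,W)$ lies between their values.
\end{remark}

\subsection{Convexity Lemmas}
Let $\theta$ have density $2\theta$ on $[0,1]$. Let $\tilde\beta$ be independent of $\theta$ and uniform on $[\beta_1,\beta_2]$, or constant if $\beta_1=\beta_2$. Put
\[
V=\theta\tilde\beta,\qquad\Theta(t)=\E e^{tV},\qquad\kappa(t)=\frac{e^t\,\Theta(-t)}{\Theta(t)} .
\]
This one function controls the curvature of all the arcs.

\begin{lemma}\label{lem:shape}
At the point with parameter $t\in(0,\infty)$, the second derivative $f_{m,k}''$ has the sign of $k/m-\kappa(t)$. Moreover, $\kappa(0)=1$ and $\kappa(t)\to\infty$ as $t\to\infty$. If \eqref{eq:C} holds, $\kappa$ is strictly increasing on $[0,\infty)$. Otherwise it is first strictly decreasing and then strictly increasing.
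\end{lemma}

\begin{lemma}\label{lem:flat}
Let $m\ge2$. If $\rho_1\le1$ or $\beta_1\beta_2\le m/(m+1)$, then $\kappa(t)>1/m$ for all $t>0$. In particular, $m$ is flat.
\end{lemma}

The last lemma concerns the functions $K_\alpha(u)=\cosh(\alpha u)^{1/\alpha-2}$.

\begin{lemma}\label{lem:three}
A nontrivial linear combination of either of the following triples has at most two zeros in $u>0$:
\begin{itemize}
\item[(i)] $K_a,K_b,K_c$, where $0<a<b<c$ and $a+b\ge1/2$;
\item[(ii)] $K_a,K_b,\partial_bK_b$, where $b\ge1/4$ and $0<a\ne b$.
\end{itemize}
\end{lemma}

\subsection{Proof of Theorem \ref{thm:main}}
Let $\Gamma$ be the curve $h\mapsto(\Lambda_{\rho_1}(h),\Lambda_{\rho_2}(h))$, $h\ge0$, with second coordinate $\partial_\rho\Lambda_\rho(h)|_{\rho=\rho_1}$ if $\rho_1=\rho_2$. Its slope is $e^{(\rho_2-\rho_1)h}$, respectively $h$, so it is the graph of a strictly convex function $\gamma$. The points of the channels $U_m$ lie on $\Gamma$. Since $H_\alpha(P)$ is nonincreasing in $\alpha$, all the arcs lie on or above $\Gamma$.

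\emph{The upper boundary.} Let $f=f_{1,q-1}$, and let $f_+$ be its least concave majorant. If $q=2$ and \eqref{eq:C} holds, then $f$ is strictly concave by Lemma~\ref{lem:shape}, and $f_+=f$.

In all other cases, Lemma~\ref{lem:shape} shows that from left to right $f$ is first strictly concave and then strictly convex. Its slope at $\xi_1$ exceeds $\slope(U_1,U_q)$. Indeed, by \eqref{eq:sigma} that slope is infinite if $\rho_2\ge0$. If $\rho_2<0$, then $G_\rho(t)\to1/|\rho|=\Lambda_\rho(\infty)$ as $t\to\infty$ for negative $\rho$, and likewise for the derivatives in $\rho$. The slope at $\xi_1$ is then that of the chord of $\Gamma$ from $h=0$ to $h=\infty$, which is steeper than the chord ending at $h=\log q$.

Now consider
\[
\Delta(\xi)=f(\xi)+f'(\xi)(\xi_q-\xi)-f(\xi_q),\qquad\Delta'(\xi)=f''(\xi)(\xi_q-\xi).
\]
The function $\Delta$ is positive near $\xi_1$. It decreases on the concave part and increases to $0$ on the convex part. So it has exactly one zero in $(\xi_1,\xi_q)$, and this zero lies in the concave part. It corresponds to $t_0$. The tangent there passes through the point of $U_q$ and lies strictly above $f$ in between. Hence $f_+$ follows the arc up to $S_{t_0}$ and the tangent afterwards. In every case, the graph of $f_+$ is traced by $\mathcal S$.

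\emph{The lower boundary.} Let $\check f_m$ be the greatest convex minorant of $f_{m,1}$. If $m$ is flat, it is the chord. Suppose that $m$ is not flat. By Lemma~\ref{lem:shape}, $f_{m,1}$ is strictly convex on one closed interval $C$ and strictly concave on each component of the rest of its domain. The interval $C$ does not contain $\xi_m$. It contains $\xi_{m+1}$ exactly when $m=1$.

An interior point at which $\check f_m=f_{m,1}$ must lie in $C$, since elsewhere the arc has no supporting line from below. Such a point exists because $m$ is not flat. Between two contact points in $C$ the two functions agree, for otherwise replacing $\check f_m$ by $f_{m,1}$ there would give a larger convex minorant. So the contact set in $C$ is a closed interval, and $\check f_m$ is affine on each side of it.

By strict convexity on $C$, the left end of this interval is the unique minimizer of $\slope(U_m,T_{m,t})$. For $m\ge2$, its right end is the unique maximizer of $\slope(T_{m,t},U_{m+1})$. For $m=1$, its right end is $\xi_2$. This justifies Definition~\ref{def:fam}, and shows that the graph of $\check f_m$ is traced by $\mathcal B_m$.

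Let $f_-$ equal $\check f_m$ on each $[\xi_m,\xi_{m+1}]$. Since $\gamma$ is a convex minorant of every arc, $f_-\ge\gamma$, with equality at each $\xi_m$. At each junction, the left derivative of $f_-$ is therefore at most $\gamma'(\xi_m)$ and the right derivative is at least $\gamma'(\xi_m)$. Thus $f_-$ is convex.

\emph{Parts 1 and 2.} By \eqref{eq:Phi}, the point of $W$ is an average of points of additive channels. Lemma~\ref{lem:uncond} and Jensen's inequality give
\[
f_-(\xi(W))\le\eta(W)\le f_+(\xi(W)).
\]
This is \eqref{eq:P1} if $\rho_1<\rho_2$, and \eqref{eq:P2} if $\rho_1=\rho_2$.

For \eqref{eq:P1r}, let $B'\in\mathcal B$ match $W$ at $\rho_1$. Then $I(\rho_2,B')\ge I(\rho_2,W)=I(\rho_2,B)$, so $B'$ comes no later than $B$ on the path. Hence $I(\rho_1,B)\le I(\rho_1,B')=I(\rho_1,W)$. The argument for $S$ is the same. Mixtures of $S$ and $B$ attain the intermediate values.

\emph{Part 3.} The channels $S_t$ can replace $\mathcal S$ exactly when $f_+=f_{1,q-1}$. We saw that this means that $q=2$ and \eqref{eq:C} holds. The erasure type channels can replace $\mathcal B$ exactly when every $m$ is flat.

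The arc $f_{1,1}$ is concave, or first concave and then convex. We claim that $m=1$ is flat if and only if $\sigma_{1,1}(0^+)\le\slope(U_1,U_2)$. If this inequality fails, the arc is below the chord just to the left of $\xi_2$. If it holds, the convex part lies above its tangent at $\xi_2$, and hence above the chord. The concave part then has both ends on or above the chord, which proves the claim.

For $m=k=1$ we have $G_\rho(t)\sim2^\rho\alpha t$ as $t\to0$. Also, $\psi(\rho)=\Lambda_\rho(\log2)/(2^\rho\alpha)$. Therefore
\[
\frac{\slope(U_1,U_2)}{\sigma_{1,1}(0^+)}=\frac{\psi(\rho_2)}{\psi(\rho_1)}\quad(\rho_1<\rho_2),\qquad
\slope(U_1,U_2)-\sigma_{1,1}(0^+)=\frac{\psi'(\rho_1)}{\psi(\rho_1)}\quad(\rho_1=\rho_2).
\]
So $m=1$ is flat if and only if \eqref{eq:E} holds.

It remains to show that \eqref{eq:E} makes every $m\ge2$ flat. By Lemma~\ref{lem:flat}, it suffices to prove $\beta_1\beta_2\le2/3$ when $\rho_1>1$. By Fact~\ref{fact:psi}, condition \eqref{eq:E} gives $\rho_1\le\rho_*<4$ and $\psi(\rho_2)\ge\psi(\rho_1)$. There are three cases.
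\begin{itemize}
\item If $1<\rho_1\le2$, then $\beta_1\beta_2<\beta_1\le\frac23$.
\item If $2<\rho_1\le3$, then $\psi(\rho_2)>\psi(2)=\frac98>\psi(8)$. So $\rho_2<8$ and $\beta_1\beta_2<\frac34\cdot\frac89=\frac23$.
\item If $3<\rho_1\le\rho_*$, then $\psi(\rho_2)>\psi(3)=\frac76>\frac{93}{80}=\psi(5)$. So $\rho_2<5$ and $\beta_1\beta_2<\frac45\cdot\frac56=\frac23$.
\end{itemize}
This completes the proof.\hfill$\blacksquare$

\subsection{Proof of Theorem \ref{thm:two}}
Write $\phi_\rho(z)$ for $\phi_\rho(\frac{1+z}2,\frac{1-z}2)$, and put $Z=|P_Y(0)-P_Y(1)|$. Then $\Phi_\rho(W)=\E\phi_\rho(Z)$. The channels in $\mathcal E$ and $\mathcal N$ have $Z$ supported on a set $\{0,z\}$ and $\{z,1\}$, respectively. The function $\phi_\rho$ is even, continuous on $[-1,1]$ and analytic on $(-1,1)$. With $z=\tanh u$, differentiation gives
\begin{equation}\label{eq:second}
\phi_\rho''(z)=-2^\rho\alpha\cosh^3(u)\,K_\alpha(u).
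\end{equation}

\emph{Parts 1 and 2.} We use the supporting hyperplane argument for Chebyshev systems \cite{KS}. Let $\varphi_1=\phi_{\rho_1}$ and $\varphi_2=\phi_{\rho_2}$. Let $\varphi_3$ be $\phi_{\rho_3}$ in Part~1 and $\partial_\rho\phi_\rho|_{\rho=\rho_2}$ in Part~2. The attainable vectors $(\E\varphi_i(Z))_{i\le3}$ form the convex hull of a compact curve in $\mathbb R^3$. So the extremes exist and are boundary points of this hull. For an extremal channel there is thus a function
\[
F=\lambda_0+\lambda_1\varphi_1+\lambda_2\varphi_2+\lambda_3\varphi_3\ge0\quad\text{on }[0,1],\qquad(\lambda_1,\lambda_2,\lambda_3)\ne0,
\]
with $F(Z)=0$ almost surely.

By \eqref{eq:second} and Lemma~\ref{lem:three}, $F''$ has at most two zeros in $(0,1)$. Since $F'(0)=0$, Rolle's theorem shows that $F'$ has at most two zeros in $(0,1)$. Every interior zero of $F$ is a zero of $F'$. So $F$ cannot have two interior zeros, and it cannot vanish at $0$, at $1$ and at an interior point. Hence $Z$ is supported on a set $\{0,z\}$ or $\{z,1\}$, as required.

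For the last claim of Part~2, take a channel that is extremal for $R(\rho_2,\cdot)$ given $I(\rho_1,\cdot)$. It exists by compactness. Now prescribe its value of $I(\rho_2,\cdot)$ as well, and use $R=I+\rho I'$.

\emph{Part 3.} In the first case, take $(\varphi,\tilde\varphi)=(\phi_{\rho_1},\phi_{\rho_2})$, labelled so that $\rho_1<\rho_2$. In the second, take $(\varphi,\tilde\varphi)=(\phi_{\rho_2},\partial_\rho\phi_\rho|_{\rho=\rho_2})$. By \eqref{eq:second}, the ratio $Q=\tilde\varphi''/\varphi''$ is an increasing affine function of $K_{\alpha_2}/K_{\alpha_1}$, respectively of $-\partial_\alpha\log K_\alpha|_{\alpha=\alpha_2}$. Both tend to infinity with $u$. Both decrease near $u=0$ under our hypotheses, because $\log K_\alpha=\frac12\alpha(1-2\alpha)u^2+O(u^4)$. So $Q$ attains its minimum $\lambda_*$ only at interior points.

Put $F_\lambda=\lambda\varphi-\tilde\varphi$, so that $F_\lambda''=|\varphi''|(Q-\lambda)$. Then $F_{\lambda_*}$ is strictly convex. For $\lambda>\lambda_*$ the function $F_\lambda$ is not convex, so it has a supporting line from below with at least two contact points. As $\lambda\downarrow\lambda_*$, the diameter of the contact set tends to zero, by strict convexity of the limit. Between two contact points there is a point with $Q\le\lambda$. So for $\lambda$ close to $\lambda_*$ all the contact points are interior.

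Subtracting the line gives a linear combination $F\ge0$ of $1,z,\varphi,\tilde\varphi$ whose zeros are interior, finite in number, and at least two. Choose $W$ with $Z$ supported on these zeros, and with $\E\varphi(Z)$ different from the value of $\varphi$ at each of them. No channel in $\mathcal E\cup\mathcal N$ has both $\E F(Z)=0$ and the same $\E\varphi(Z)$ as $W$, since the first condition forces it to be a BSC.

Finally, $\phi_\rho(z)\to(1-z)/2$ uniformly as $\rho\downarrow-1$. Suppose that the conclusion held for the values of $W$ along a sequence of points tending to $-1$. By compactness we would obtain two limit channels in $\mathcal E\cup\mathcal N$. They would agree with $W$ in two of the quantities $\E\varphi(Z)$, $\E\tilde\varphi(Z)$, $\E Z$, including the first, and would lie on opposite sides of $W$, weakly, in the remaining one. One of them would have $\E F(Z)\le0$, a contradiction.\hfill$\blacksquare$

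\subsection{Extremality of R\'enyi Entropies}
Arimoto's conditional entropy \cite{Arimoto77} satisfies $\Lambda_\rho(H_\alpha(X|Y))=\E\phi_\rho(P_Y)$ for every joint distribution. The proof of Theorem~\ref{thm:main} used only this average, so it applies whatever the distribution of $X$.

\begin{corollary}
Let $X$ take at most $q$ values, and let $0<\alpha_2<\alpha_1<\infty$. For a given $H_{\alpha_1}(X|Y)$, the entropy $H_{\alpha_2}(X|Y)$ is maximized by a uniform $X$ sent through a channel in $\mathcal S$. It is minimized by a uniform $X$ sent through a channel in $\mathcal B$.
\end{corollary}

\subsection{Graphical Interpretation of the Extremality Results}
For $q=2$, the feasible region in the $(\xi,\eta)$ plane is the convex hull of the BSC arc, whose chord consists of the BECs. There are three regimes.

While \eqref{eq:C} holds, the arc is concave, and the region lies between the arc and the chord. When \eqref{eq:C} fails but \eqref{eq:E} holds, the arc has an inflection point and still stays above the chord. The BEC remains extremal, while very noisy BSCs give way to BSCs with erasures. When \eqref{eq:E} fails too, the arc crosses the chord. This crossing is the double intersection of $E_0$ curves noticed in \cite{Alsan}. Very noisy BSCs then lie on the opposite boundary of the region, and the rest of that boundary consists of mixtures of one BSC with the noiseless channel. For $\rho_1=2$, the two transitions occur at $\rho_2=5$ and $\rho_2\approx7.66$.

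\section{Conclusions}\label{sec:con}
Under the uniform input distribution, the range of one value of $E_0$ given another is now determined for all orders and all finite input alphabets. So are the range of the slope at the prescribed point and the resulting extremes of the error exponents.

For the slope at a different point $\rho_2$, we have found the extremal channels when $q=2$ and $\rho_2\le3$. In the other cases we have only the one-sided bounds of Corollary~\ref{cor:slope}, and we have not determined the full range. Nor have we treated optimized input distributions for asymmetric channels.

\section*{Appendices}
Appendices I, II and III prove Lemmas \ref{lem:shape}, \ref{lem:flat} and \ref{lem:three}, respectively.

\subsection*{Appendix I}
\begin{IEEEproof}[Proof of Lemma \ref{lem:shape}]
From Fact~\ref{fact:G},
\[
\partial_t\log G_\rho(t)=\frac{m+ke^{-t}}{L(\beta,t)},
\]
where
\[
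L(\beta,t)=(m+ke^{-\alpha t})\frac{1-e^{-\beta t}}{\beta}=\int_0^t\big(me^{-\beta s}+ke^{-t}e^{\beta s}\big)\,ds>0 .
\]
By \eqref{eq:sigma}, $\sigma_{m,k}'(t)$ has the sign of $L(\beta_1,t)-L(\beta_2,t)$, or of $-\partial_\beta L(\beta_1,t)$ if $\rho_1=\rho_2$. This difference is essentially the function studied in \cite[Lemma 4]{SI}. In both cases the sign is that of $-\E\,\partial_\beta L(\tilde\beta,t)$. Since
\begin{equation}\label{eq:Theta}
t^2\Theta(t)=2\int_0^ts\,\E e^{\tilde\beta s}\,ds,
\end{equation}
we have
\[
-\E\,\partial_\beta L(\tilde\beta,t)=\frac{t^2}2\big(m\Theta(-t)-ke^{-t}\Theta(t)\big).
\]
This has the sign of $\kappa(t)-k/m$. As $\xi$ decreases with $t$, the first claim follows.

Let $b_0\le b_1\le b_2$ be the numbers $0,\beta_1,\beta_2$ in increasing order. The support of $V$ is $[b_0,b_2]$. Put $\chi(t)=\log\Theta(t)-\log\Theta(-t)$, an odd function with $\log\kappa(t)=t-\chi(t)$. Then
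\[
\chi'(0)=2\E V=\tfrac23(\beta_1+\beta_2),\qquad\lim_{t\to\pm\infty}\chi'(t)=c_\infty:=b_0+b_2<1 .
\]
We show that $\chi'$ is constant or strictly monotone on $[0,\infty)$. Assume that $\chi$ is not linear.

We use the following classical fact \cite[Part V, Problem 75]{PS}. A nonzero solution of a homogeneous linear differential equation of order $n$, with constant coefficients and real characteristic roots, has at most $n-1$ real zeros, counted with multiplicity.

By \eqref{eq:Theta}, $t^2\Theta(t)$ solves the third order equation with roots $b_0,b_1,b_2$. So, for real $c$ and $d$, the nonzero function
\[
t^2\big(\Theta(t)-e^{ct+d}\Theta(-t)\big)
\]
solves the sixth order equation with roots $b_i$ and $c-b_i$. If $c=c_\infty$, it solves the fourth order equation with roots $b_0,b_1,c-b_1,b_2$. The factor $t^2$ accounts for two zeros. Therefore $\chi(t)-ct-d$ has at most three real zeros, counted with multiplicity, and at most one if $c=c_\infty$.

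The second bound shows that $\chi'-c_\infty$ never vanishes. Let $\epsilon\in\{-1,1\}$ be its sign. Suppose that $\chi''(t_1)=0$, and let $ct+d$ be the tangent to $\chi$ at $t_1$. By the first bound, $\chi(t)-ct-d$ has a zero of order exactly three at $t_1$ and no other zero. Its derivative tends to $c_\infty-c$, which has sign $-\epsilon$. So it has sign $-\epsilon$ for large $t$, and hence for all $t>t_1$. This gives $\epsilon\chi'''(t_1)<0$. Thus $\epsilon\chi''$ changes sign from positive to negative at each of its zeros, and so it has at most one zero. That zero is $t=0$, which proves the monotonicity.

Consequently, on $[0,\infty)$ the derivative $(\log\kappa)'=1-\chi'$ is constant or strictly monotone. It starts at $\frac23(\alpha_1+\alpha_2-\frac12)$ and tends to $1-c_\infty>0$. The remaining claims follow.
\end{IEEEproof}

\subsection*{Appendix II}
\begin{IEEEproof}[Proof of Lemma \ref{lem:flat}]
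If $\rho_1\le1$, then \eqref{eq:C} holds and $\kappa(t)>1$. So assume that $\frac12<\beta_1\le\beta_2<1$ and $\beta_1\beta_2\le m/(m+1)$. From the definition of $V$,
\[
\Prob[V\le s]=\frac{s^2}{\beta_1\beta_2}\quad(0\le s\le\beta_1),\qquad
\Prob[V>s]=\frac{(\beta_2-s)^2}{\beta_2(\beta_2-\beta_1)}\quad(\beta_1\le s<\beta_2).
\]
We claim that $m\,\Prob[1-V>s]\ge\Prob[V>s]$ for every real $s$.
\begin{itemize}
\item For $s\le1-\beta_1$, the left side is at least $m\beta_1/\beta_2>1$.
\item For $1-\beta_1\le s\le\beta_1$, the claim reads $m(1-s)^2+s^2\ge\beta_1\beta_2$. This holds because the minimum of the left side is $m/(m+1)$.
\item For $\beta_1\le s<\beta_2$, the ratio of the right side to the left side is proportional to $(\beta_2-s)^2/(1-s)^2$. This decreases in $s$, so the case $s=\beta_1$ suffices.
\item For $s\ge\beta_2$, the right side is zero.
\end{itemize}
Integrating the claim against $te^{ts}\,ds$ gives $m\,\E e^{t(1-V)}>\E e^{tV}$, that is, $m\kappa(t)>1$. By Lemma~\ref{lem:shape}, the arc $f_{m,1}$ is concave, so $m$ is flat.
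\end{IEEEproof}

\subsection*{Appendix III}
\begin{IEEEproof}[Proof of Lemma \ref{lem:three}]
We use the Wronskian criterion \cite[Ch.~XI]{KS}. If the Wronskians of $(F_1)$, $(F_1,F_2)$ and $(F_1,F_2,F_3)$ have no zero on an interval, then every nontrivial linear combination of $F_1,F_2,F_3$ has at most two zeros there. Fix $u>0$ and put
\[
M(\alpha)=\frac{K_\alpha'(u)}{K_\alpha(u)}=(1-2\alpha)\tanh(\alpha u),\qquad
N(\alpha)=\frac{K_\alpha''(u)}{K_\alpha(u)}=M(\alpha)^2+\frac{2\alpha M(\alpha)}{\sinh(2\alpha u)} .
\]
Let $\pi(\alpha)=(M(\alpha),N(\alpha))$. For (i), it suffices to show that $M(b)\ne M(c)$ and that $\pi(a),\pi(b),\pi(c)$ are not collinear. For (ii), it suffices to show that $\partial_bM(b)\ne0$ and that $\pi(a)$ is not on the tangent to $\pi$ at $b$.

\emph{The function $M$.} We have
\[
\partial_\alpha M=2\tanh(\alpha u)\Big(\frac{(1-2\alpha)u}{\sinh(2\alpha u)}-1\Big).
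\]
So $M$ increases from $0$ on $(0,\alpha^*]$, and then has a negative derivative and decreases to $-\infty$. Here $\alpha^*<1/4$, because $\sinh x>x$ for $x>0$.

Moreover, $M(a)>M(b)$ whenever $a<b$ and $a+b\ge1/2$. This is clear if $b\ge1/2$. If $b<1/2$, it follows from $\tanh(bu)/\tanh(au)<b/a$ and $b(1-2b)\le a(1-2a)$.

For $\alpha\ge\alpha^*$, the curve $\pi$ is the graph of a continuous function $\zeta$ on $(-\infty,M(\alpha^*)]$. For $a<\alpha^*$, the point $\pi(a)$ lies strictly above this graph. Indeed, $M(a)=M(\tilde a)>0$ for some $\tilde a>\alpha^*$, and $2\alpha/\sinh(2\alpha u)$ is strictly decreasing in $\alpha$.

\emph{Strict convexity of $\zeta$.} Let $v=\alpha u$ with $\alpha>\alpha^*$, and let dots denote derivatives in $v$. Put
\[
\tau=\tanh v,\qquad j=\frac{2v}{\sinh2v},\qquad\mu=uM=(u-2v)\tau,\qquad\nu=u^2N=\mu^2+\mu j .
\]
Put also $p=-\dot\mu>0$, $\delta=-\dot{\jmath}$ and $\omega=\dot\delta+2\tau\delta$. Then
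\[
p=2\tau-\frac{\mu}{\sinh v\cosh v},\qquad\dot p=4-2\tau p,\qquad\frac{d\nu}{d\mu}=2\mu+j+\frac{\mu\delta}p .
\]
Differentiating once more gives
\begin{equation}\label{eq:curv}
p^3\,\frac{d^2\nu}{d\mu^2}=2p^3+2\delta p^2+\mu(4\delta-\omega p).
\end{equation}
With $w=2v$,
\[
\delta=\frac{2(w\cosh w-\sinh w)}{\sinh^2w},\qquad
\tau\omega=\frac{4(\sinh w-w)}{\sinh^2w},\qquad
\tau=\frac{\cosh w-1}{\sinh w}.
\]
We need two inequalities:
\begin{equation}\label{eq:two}
0<\tau\omega<2\delta,\qquad v\delta\le2\tau^2 .
\end{equation}
The first says that $0<\sinh w-w<w\cosh w-\sinh w$, which is clear from the power series. The second says that $w(w\cosh w-\sinh w)\le2(\cosh w-1)^2$. The coefficients of $w^{2n}/(2n)!$ on the two sides are $4n(n-1)$ and $4^n-4$, and $4n(n-1)\le4^n-4$ for all $n\ge1$.

If $\mu\ge0$, then $p\le2\tau$, so $\omega p<4\delta$ and \eqref{eq:curv} is positive. If $\mu<0$, then $p>2\tau$. Also $\mu>-2v\tau$, because $u>0$. In this case \eqref{eq:curv} exceeds $16\tau^3-8v\tau\delta$, which is nonnegative by \eqref{eq:two}. Hence $\zeta$ is strictly convex.

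\emph{Conclusion.} In case (i), $b$ and $c$ exceed $1/4$, so $\pi(b)$ and $\pi(c)$ lie on the graph of $\zeta$. We have $M(a)>M(b)>M(c)$, and $\pi(a)$ lies on or above the graph. By strict convexity, it lies strictly above the line through $\pi(b)$ and $\pi(c)$.

In case (ii), $b>\alpha^*$, so $\partial_bM(b)<0$. The point $\pi(a)$ is either another point of the graph or lies strictly above the graph. In both cases it lies strictly above the tangent at $\pi(b)$.
\end{IEEEproof}

\end{document}
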